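\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\Bdr}{\mathbf{B}_{\mathrm{dR}}}
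\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\hgt}{\operatorname{ht}}

\title{On almost $C$-representations over non-perfectoid fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be any complete extension of $\Qp$ which is not perfectoid. We prove that Banach--Colmez spaces with an action of $G_K$ embed fully faithfully into Banach representations of $G_K$. More precisely, a bounded operator between such spaces is analytic if and only if its Galois orbit is continuous for the operator norm. We deduce that the almost $C$-representations of $G_K$ form an abelian category with additive dimension and height. This extends theorems of Fontaine for finite extensions of $\Qp$ and answers a question of Colmez and Nizio\l.
\end{abstract}

\maketitle

\section*{Introduction}

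Let $K$ be a field which is complete for an absolute value extending that of $\Qp$. Let $C$ be the completion of an algebraic closure $\overline K$ and let $G=G_K$ be the absolute Galois group. Many objects of $p$-adic Hodge theory, such as $C$, $\Bdr^+/t^n$ or $(\mathbf B_{\mathrm{cris}}^+)^{\varphi=p^n}$, carry two structures. They are \emph{Banach representations}, that is, $\Qp$-Banach spaces with a continuous linear action of $G$. They are also the $C$-points of \emph{Banach--Colmez spaces} (cf.\ \cite{Co02,LB18}), which can be described by coherent sheaves on the Fargues--Fontaine curve. We call a map between the $C$-points of two Banach--Colmez spaces \emph{analytic} if it comes from a morphism.

When $K/\Qp$ is finite, Fontaine discovered that the first structure determines the second. In \cite{Fo03} he shows that a continuous equivariant $\Qp$-linear map between $\Bdr^+$-representations of finite length is $\Bdr^+$-linear (see also \cite{Fou09} for endomorphisms of $C$). He calls a Banach representation $Y$ an \emph{almost $C$-representation} if $Y/V\cong C^d/V'$ for some finite dimensional $G$-stable $\Qp$-subspaces $V$ and $V'$, and proves that these form an abelian category with additive dimension and height. In \cite{Fo20} he recovers this category from equivariant coherent sheaves on the curve.

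The finiteness of $K/\Qp$ enters these arguments through the algebraicity of Sen weights and through the finiteness and duality theorems of local Galois cohomology. Colmez and Nizio\l\ need parts of the theory for discretely valued $K$ with perfect residue field. They note that Fontaine's proof still treats $E$-linear maps when the Sen weights are algebraic over $E$, and that it gives $\operatorname{End}_G(C)=K$ (cf.\ \cite[Remark 2.2]{CN}). They prove the further cases they need by other means, and ask in \cite[\S2.2.1]{CN} whether the approach through the curve gives a satisfactory theory for general $K$.

We show that it does, without any assumption on the value group or the residue field. Let $\BC(G)$ be the category of Banach--Colmez spaces over $C$ with a continuous semilinear action of $G$ (see Definition \ref{def:action}).

\begin{introtheorem}[see Theorem \ref{thm:main} and Corollary \ref{cor:ff}]\label{thm:1}
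Suppose that $K$ is not perfectoid and let $\WW_1,\WW_2\in\BC(G)$. A continuous $\Qp$-linear map $f\colon\WW_1(C)\to\WW_2(C)$ is analytic if and only if $g\mapsto gfg^{-1}$ is continuous for the operator norm. In particular, $\WW\mapsto\WW(C)$ is a fully faithful functor from $\BC(G)$ to Banach representations of $G$.
\end{introtheorem}

The first assertion concerns maps which need not be equivariant, and appears to be new even for $K=\Qp$.

The idea of the proof is to turn the elements of $C$ into constants and then to use a Cauchy formula. We construct an ultrapower $\Omega$ of $C$ and a group $\Delta$ of $C$-linear automorphisms of $\Omega$ which commute with the ultrapower $F$ of $f$. Because $K$ is not perfectoid, $\Omega^\Delta$ contains an element $T$ which behaves like a coordinate on a torus over $C$. Its Kummer character $\kappa$ plays the role of $dT/T$. The fundamental exact sequence attaches to each $c\in C$ a character $\delta_c\colon\Delta\to\Qp$, which plays the role of $d(cT)$, and
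$$c\,\kappa=T^{-1}\delta_c\quad\text{in }H^1(\Delta,\Omega).$$
Both characters have values in $\Qp$. If the source of $f$ is $C$, we can therefore apply $F$ and obtain $f(c)\kappa=F(T^{-1})\delta_c$. The right hand side involves a single value of $F$ and depends analytically on $c$. To conclude we prove that multiplication by $\kappa$ is injective on the $C$-points of every Banach--Colmez space.

Theorem \ref{thm:1} applies to targets of the form $C^d/V'$, which is what is needed for our second result.

\begin{introtheorem}[see Theorem \ref{thm:abelian}]\label{thm:2}
Suppose that $K$ is not perfectoid. Every morphism of almost $C$-representations of $G$ has closed image, and its kernel and cokernel are almost $C$-representations. If $Y/V\cong C^d/V'$, then
$$\dim Y:=d\quad\text{and}\quad\hgt Y:=\dim_{\Qp}V-\dim_{\Qp}V'$$
depend only on $Y$ and are additive in short exact sequences.
\end{introtheorem}

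The hypothesis on $K$ cannot be dropped. For instance, for a closed subfield $K$ of $\mathbb C_p$ the functor in Theorem \ref{thm:1} is fully faithful if and only if $K$ is not perfectoid (Proposition \ref{prop:perfectoid}). We also show that, in contrast to Fontaine's situation, an almost $C$-representation need not come from $\BC(G)$ (Proposition \ref{prop:exotic}).

Ultrapowers have been used before in the study of perfectoid fields, notably by Jahnke and Kartas \cite{JK}. Our estimates in Kummer towers are a simple form of Tate's method of normalised traces \cite{Ta67}. A systematic treatment of the Galois cohomology of $C$ for general valued fields is due to He \cite{He}, but we will not need it.

\section{Notation and preliminaries}

We normalise $|p|=p^{-1}$ and fix a compatible system $\varepsilon=(\zeta_{p^n})_n$ of primitive roots of unity in $C$. Let $t=\log[\varepsilon]$. We equip Banach representations with $G$-invariant norms. Recall that $K$ is \emph{perfectoid} if its valuation is not discrete and the Frobenius of $\cO_K/p$ is surjective. We will use two classical facts.

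\begin{lem}\label{lem:classical}
Let $M$ be a complete extension of $\Qp$.
\begin{enumerate}[(i)]
\item Let $z$ lie in the completion of $\overline M$ and let $r>0$. If $|gz-z|\le r$ for all $g\in G_M$, then $|z-a|\le p^2r$ for some $a\in M$.
\item A finite extension $M'$ of $M$ is perfectoid if and only if $M$ is. In that case $\operatorname{Tr}_{M'/M}(\mathfrak m_{M'})=\mathfrak m_M$.
\end{enumerate}
\end{lem}
\begin{proof}
The first point is Ax's theorem \cite{Ax70}. For the second see \cite[\S3.5 and \S5.5]{KL15}.
\end{proof}

\subsection{Banach--Colmez spaces}
Let $\BC$ be the smallest abelian subcategory of pro-\'etale sheaves of $\Qp$-vector spaces on perfectoid spaces over $C$ which contains $\Qp$ and $\Ga$ and is stable under extensions. We write $W=\WW(C)$, $W_1=\WW_1(C)$ and so on. Let $\UU=(\mathbb B^+_{\mathrm{cris}})^{\varphi=p}$. It sits in the fundamental exact sequence
$$0\to\Qp t\to\UU\xrightarrow{\theta}\Ga\to0.$$
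Let $X$ be the Fargues--Fontaine curve of $C^\flat$ and let $i\colon\{\infty\}\to X$ be the zero of $t$.

\begin{thm}\label{thm:BC}
The following hold.
\begin{enumerate}[(i)]
\item For $\cK\in D^b(\operatorname{Coh}X)$ the sheaf $\HH(\cK)$ associated with $S\mapsto H^0(X_S,\cK)$ lies in $\BC$. Consider the objects $\cF\oplus\cE[1]$, where $\cF$ is coherent of slopes $\ge0$ (torsion being allowed) and $\cE$ is a vector bundle of slopes $<0$. They form the heart of a $t$-structure, and $\HH$ is an equivalence from this heart to $\BC$. It sends $\cO,\cO(1),i_*C$ to $\Qp,\UU,\Ga$.
\item If $\Omega/C$ is complete and algebraically closed, then $\HH(\cK)(\Omega)=H^0(X_\Omega,\cK)$, and $\WW\mapsto\WW(\Omega)$ is an exact faithful functor to $\Qp$-Banach spaces.
\item There are additive functions $\dim\ge0$ and $\hgt$ on $\BC$, with values $(1,0)$ on $\Ga$ and $(0,1)$ on $\Qp$. The objects of dimension $0$ are the finite dimensional $\Qp$-vector spaces. Moreover $\Hom(\Ga,\Qp)=0$, and $\Ext^1(\Ga,\Qp t)$ is the $C$-line spanned by $\UU$.
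\item Every object of $\BC$ is the quotient by a finite dimensional $\Qp$-vector space of an \emph{effective} one, that is, of an extension $\EE$ of some $\Ga^d$ by a finite dimensional $\Qp$-vector space $V$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite{Co02} and \cite[Th\'eor\`eme 1.2 and \S7]{LB18}. The latter is written for $\mathbb C_p$. For general $C$ the full faithfulness in (i) is in \cite[\S3]{ALB}, and the rest follows in the same way from the classification of coherent sheaves in \cite{FF18}.
\end{proof}

By (iii) an effective space has the form
\begin{equation}\label{eq:effective}
\EE=\{(u,x)\in(V\otimes\UU)\oplus\Ga^d:(1\otimes\theta)(u)=\beta(x)\}
\end{equation}
for a $C$-linear map $\beta\colon C^d\to V\otimes C$, where $V$ is embedded by $v\mapsto(v\otimes t,0)$. By (ii) analytic maps have closed image. Furthermore, if $q$ is an epimorphism and $j$ a monomorphism, then a linear map $f$ is analytic as soon as $jfq$ is. Every finite dimensional subspace of $W$ defines a subobject of $\WW$. We will use these remarks without further comment.

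We call $\WW$ \emph{negative} if $\WW\cong\HH(\cE[1])$ with $\cE$ of slopes $<0$. If a finite dimensional $\Qp$-subspace $V\subset C^d$ spans $C^d$ over $C$, then $\Ga^d/V$ is negative. Indeed, it corresponds to $\cE=\ker(V\otimes\cO\to i_*C^d)$, which has no global sections. For $d=1$ and $\dim V=h$ this bundle has rank $h$ and degree $-1$, hence it is $\cO(-1/h)$.

\begin{lem}\label{lem:cogenerate}
Let $\WW\in\BC$ and $0\neq y\in W$. There is a morphism $\WW\to\Ga/V$, with $V\subset C$ finite dimensional, which does not kill $y$.
\end{lem}
\begin{proof}
Write $\WW/\Qp y=\HH(\cF\oplus\cE[1])$. Choose $h$ such that the slopes of $\cE$ are $\le-1/h$, and choose $V$ of dimension $h$. As $\Ext^2$ vanishes for coherent sheaves on $X$, we have
$$\Ext^1(\WW/\Qp y,\Ga/V)=\Ext^1(\cE,\cO(-1/h))=0.$$
Hence any injection $\Qp y\to\Ga/V$ extends to $\WW$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $(e_s\colon\PP\to\WW)_{s\in\Sigma}$ be a family of morphisms in $\BC$. There is a finite subset $\Sigma_0\subset\Sigma$ such that an element of $\PP(C)$ killed by the $e_s$ with $s\in\Sigma_0$ is killed by every $e_s$.
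\end{lem}
\begin{proof}
Among the finite intersections of the $\ker e_s$ choose one, $\PP'$, of minimal dimension. Then each $e_s(\PP')$ has dimension $0$. Hence $\PP'\cap\ker e_s$ is the common kernel of some elements of $\Hom(\PP',\Qp)$. This space is finite dimensional by Theorem \ref{thm:BC} (iii) and (iv), so finitely many $s$ suffice.
\end{proof}

\subsection{Galois actions}
\begin{defn}\label{def:action}
An object of $\BC(G)$ is a space $\WW\in\BC$ with isomorphisms $g^*\WW\cong\WW$ for $g\in G$ which satisfy the cocycle condition and induce a continuous action of $G$ on $W$. Morphisms are the morphisms of $\BC$ compatible with these isomorphisms, or equivalently the analytic $G$-equivariant maps.
\end{defn}

This category is abelian. It contains the finite dimensional $\Qp$-representations, the $\Bdr^+$-representations of finite length and the cohomology groups of equivariant coherent sheaves on $X$. For a linear map $f\colon W_1\to W_2$ we write ${}^gf=gfg^{-1}$. If $f$ is analytic, then so is ${}^gf$.

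We call a finite direct sum of spaces $\HH(\cO(\lambda))$ with $\lambda\ge0$ \emph{standard}. A standard space is defined on all perfectoid $\Qp$-algebras, and we equip it with the resulting action of $G$. Every $\WW\in\BC$ is a quotient of a standard space, in general not equivariantly. Indeed, the pullback of \eqref{eq:effective} along $\UU^d\to\Ga^d$ corresponds to an extension of $\cO(1)^d$ by $V\otimes\cO$, which is a vector bundle of slopes $\ge0$.

\begin{prop}\label{prop:easy}
Let $\WW_1,\WW_2\in\BC(G)$ and let $f\colon W_1\to W_2$ be analytic. Then $\|{}^gf-f\|\to0$ as $g\to1$.
\end{prop}
\begin{proof}
Suppose first that $\WW_1=\HH(\cF)$ is standard and write $\WW_2=\HH(\cK)$ with $\cK$ in the heart. Then $\Hom(\WW_1,\WW_2)=\PP(C)$ for $\PP=\HH(\cF^\vee\otimes\cK)$, and evaluation at $s\in W_1$ is the morphism $\PP\to\WW_2$ induced by $s\colon\cF^\vee\to\cO$. By Lemma \ref{lem:finite} there are $s_1,\dots,s_r$ for which $\PP(C)\to W_2^r$ is injective, and hence a closed embedding. The pairing $\PP(C)\times W_1\to W_2$ is separately continuous and therefore bounded. So there is a constant $A$ with $\|f'\|\le A\max_j\|f'(s_j)\|$ for every analytic $f'$. We apply this to $f'={}^gf-f$.

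In general choose an epimorphism $q$ from a standard space onto $\WW_1$. By the first case
$$({}^gf-f)q=\big({}^g(fq)-fq\big)-{}^gf\circ({}^gq-q)$$
tends to $0$ in norm. We conclude because $q$ is open.
\end{proof}

\section{Ultrapowers}

\subsection{Points with values in an ultrapower}
Let $\cU$ be an ultrafilter on a set $I$. For a Banach space $W$ we let $W^\cU$ be the quotient of $\ell^\infty(I,W)$ by the \emph{null} families, that is, those with $\lim_\cU\|w_i\|=0$. It is a Banach space with norm $\lim_\cU\|w_i\|$ and contains $W$ diagonally. The functor $W\mapsto W^\cU$ is exact by the Open Mapping Theorem, and $V^\cU=V$ if $\dim_{\Qp}V<\infty$. The ring $\Omega:=C^\cU$ is a complete algebraically closed field on which $G^I$ acts by isometries. If $g=(g_i)$ satisfies $\lim_\cU g_i=1$, then $g$ fixes $C$.

\begin{lem}\label{lem:points}
For $\WW\in\BC$ there is a natural isomorphism $W^\cU\cong\WW(\Omega)$ extending the identity of $W$. If $\WW\in\BC(G)$ and $\lim_\cU g_i=1$, then the $C$-automorphism $g=(g_i)$ of $\Omega$ acts on $\WW(\Omega)$ by $(w_i)\mapsto(g_iw_i)$.
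\end{lem}
\begin{proof}
The algebra $R=\ell^\infty(I,C)$ is perfectoid and $\operatorname{Spa}(R,R^\circ)$ is a product of points. It is strictly totally disconnected, and its space of connected components is the Stone--\v Cech compactification of $I$ (cf.\ \cite[\S1]{Gl}). Consider the natural maps
$$\textstyle\prod_IW\xleftarrow{\ a\ }\WW(R)\xrightarrow{\ b\ }\WW(\Omega).$$
We claim that $a$ is a bijection onto $\ell^\infty(I,W)$ and that $b$ kills the null families.

This is clear for $\Qp$ and $\Ga$. For a perfectoid $C$-algebra $A$ we have $\UU(A)=\UU^+(A)[1/p]$, where $\UU^+(A)$ is the group of sequences $(x_n)$ with $x_0\in1+p^2A^\circ$ and $x_{n+1}^p=x_n$. The group $\UU^+(C)$ is a bounded open lattice and $\UU^+(R)=\prod_I\UU^+(C)$, which gives the claim about $a$ for $\UU$. The map $b$ only depends on the restriction of a family to any set in $\cU$, so it sends null families into $\bigcap_np^n\UU^+(\Omega)=0$. The claim for effective $\EE$ now follows from \eqref{eq:effective}. Finally let $\WW=\EE/V'$. Pro-\'etale $V'$-torsors on a strictly totally disconnected space are trivial, so $\WW(R)=\EE(R)/V'(R)$. As bounded (resp.\ null) families in $W$ lift to bounded (resp.\ null) families in $\EE(C)$, the claim holds for $\WW$.

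We obtain a transformation $W^\cU\to\WW(\Omega)$ of exact functors. It is bijective for $\Qp$ and $\Ga$, hence for all $\WW$.

If $\WW$ is standard, then $G^I$ acts on $\WW(R)$ and both $a$ and $b$ are equivariant, which proves the second assertion in this case. In general let $q$ be an epimorphism from a standard space onto $\WW$. The surjection $q^\cU$ commutes with the action of $g$ on $\Omega$-points because $q$ is a morphism. It commutes with the termwise action of $g$ by Proposition \ref{prop:easy}. Hence the two actions agree on $\WW(\Omega)$.
\end{proof}

\subsection{Construction of a coordinate}
From now on, up to and including Theorem \ref{thm:abelian}, we assume that $K$ is \emph{not perfectoid}. This is only used in the following lemma.

\begin{lem}\label{lem:tau}
Let $M/K$ be finite and let $n\ge1$. There is $\tau\in\overline K$ with $\tau^{p^n}\in M$ and $|p|\le|\tau^{p^n}|\le1$ such that
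\begin{equation}\label{eq:orth}
\Big|\sum_{0\le j<p^n}a_j\tau^j\Big|\ge(1-2^{-n})\max_j|a_j\tau^j|\quad\text{for all }a_j\in M.
\end{equation}
\end{lem}
\begin{proof}
If $M$ is discretely valued, take a $p^n$-th root of a uniformiser. Otherwise its value group is dense, and Frobenius is not surjective on $\cO_M/p$ by Lemma \ref{lem:classical}. Choose $\varpi\in M$ with $|p|<|\varpi^p|<1$. If Frobenius were surjective modulo $\varpi^p$, then every $x\in\cO_M$ could be written as $\sum_k\varpi^{pk}y_k^p\equiv(\sum_k\varpi^ky_k)^p\bmod p$. Hence there is $x\in\cO_M$ with
$$r:=\inf_{y\in\cO_M}|x-y^p|>|p|.$$
Choose $y_m,b_m\in\cO_M$ with $|x-y_m^p|\le|b_m|^p$ and $|b_m|^p\to r$, and put $x_m=(x-y_m^p)/b_m^p\in\cO_M$. For $y\in\cO_M$ we have $y_m^p+(b_my)^p\equiv(y_m+b_my)^p\bmod p$, and therefore $|x_m-y^p|\ge r|b_m|^{-p}$. This also holds if $|y|>1$, and the right hand side tends to $1$.

Let $\mathcal V$ be a non-principal ultrafilter on $\mathbb N$. We have shown that $(x_m)$ is a unit of $M^{\mathcal V}$ whose residue class is not a $p$-th power. Choose $\tau_m$ with $\tau_m^{p^n}=x_m$. The residue class of $(\tau_m)\in C^{\mathcal V}$ has degree $p^n$ over the residue field of $M^{\mathcal V}$, so the powers $(\tau_m)^j$ with $0\le j<p^n$ are orthonormal over $M^{\mathcal V}$. If \eqref{eq:orth} failed for $\mathcal V$-almost all $\tau_m$, then counterexamples normalised by $\max_j|a_j|=1$ would contradict this. As $|x_m|\to1$, almost every $\tau_m$ has the required properties.
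\end{proof}

Let $I$ be the directed set of pairs $i=(M_i,n_i)$, where $M_i\subset\overline K$ is finite over $K$ and $n_i\ge1$. Fix an ultrafilter $\cU$ containing all the sets $\{i:i\ge i_0\}$. For each $i$ choose $\tau_i$ as in Lemma \ref{lem:tau}, and put
$$\Omega=C^\cU,\qquad T=(\tau_i)\in\Omega,\qquad\Delta=\prod_{i\in I}G_{M_i(\tau_i)}.$$
We view $\Delta$ as an abstract group. Each $(g_i)\in\Delta$ satisfies $\lim_\cU g_i=1$. For $k\ge0$ let $L_k\subset\Omega$ consist of the classes of bounded families $(x_i)$ with $x_i\in M_i(\tau_i^{p^k})$, and let $L=L_0$. These are complete subfields which contain $\overline K$, and hence $C$. Let $\Omega_0\subset\Omega$ be the closure of the algebraic closure of $L$.

\begin{lem}\label{lem:setup}
The following hold.
\begin{enumerate}[(i)]
\item $T^{p^k}\in L_k$, and $1,T,\dots,T^{p^k-1}$ is an orthonormal basis of $L$ over $L_k$.
\item $\Omega^\Delta=L$, and the image of $\Delta\to G_L$ is dense.
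\item If the $\Delta$-orbit of $z\in\Omega$ is relatively compact, then $z\in\Omega_0$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $|T|=1$ because $n_i\to\infty$. The first point follows from \eqref{eq:orth} by grouping the exponents $j$ according to their classes modulo $p^k$.

If $z=(z_i)$ is fixed by $\Delta$, then $\sup_{g\in G_{M_i(\tau_i)}}|gz_i-z_i|$ tends to $0$ along $\cU$, so $z\in L$ by Ax's theorem. Hence $\Omega^\Delta=L$, and the density follows by Galois theory.

For (iii) let $r>0$ and cover the orbit of $z=(z_i)$ by $N$ closed balls of radius $r$. For almost all $i$ the $G_{M_i(\tau_i)}$-orbit of $z_i$ meets at most $N$ closed balls of radius $2r$. Otherwise we would find $N+1$ conjugates of $z$ at mutual distances $\ge2r$. For such $i$ the stabiliser of the ball of radius $2r$ around $z_i$ is open of index at most $N$. Ax's theorem gives $a_i$ of degree at most $N$ over $M_i(\tau_i)$ with $|z_i-a_i|\le2p^2r$. The minimal polynomials of the $a_i$ have bounded degrees and bounded coefficients, so $(a_i)$ is algebraic over $L$. Now let $r\to0$.
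\end{proof}

\section{Computations with the Kummer class of $T$}

For $x\in L^\times$ choose a compatible system $x^\flat$ of $p$-power roots of $x$, and define $\kappa_x\colon G_L\to\Zp$ by $gx^\flat=\varepsilon^{\kappa_x(g)}x^\flat$. We use the same notation over $L_k$. Kummer theory identifies
$$\widehat{L^\times}:=\varprojlim_mL^\times/(L^\times)^{p^m}=\Hom_{cts}(G_L,\Zp).$$
We write $\kappa$ for $\kappa_T$ and also for its pullback to $\Delta$. The aim of this section is Proposition \ref{prop:injective}. We will translate a relation between Kummer classes into a relation between logarithmic derivatives of integral power series. Such relations are ruled out by the next lemma, which is a $p$-adic relative of the linear independence of logarithmic differentials used in \cite{Ax71}.

\begin{lem}\label{lem:log}
Let $c_0,\dots,c_r\in\Omega$ be linearly independent over $\Qp$ and let $u_0,\dots,u_r\in1+s\cO_\Omega[[s]]$ satisfy $\sum_jc_ju_j'/u_j=0$. Then $|u_j'(0)|<1$ for all $j$.
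\end{lem}
\begin{proof}
Write $u_j=\prod_{n\ge1}(1-a_{j,n}s^n)^{-1}$ with $a_{j,n}\in\cO_\Omega$. The coefficient of $s^{p^k}$ in $su_j'/u_j$ is $\sum_{m\le k}p^ma_{j,p^m}^{p^{k-m}}$. This is the $k$-th ghost component of the Witt vector $(a_{j,1},a_{j,p},a_{j,p^2},\dots)$. Let $w_j\in\mathrm W(k_\Omega)$ be the reduction of this Witt vector, where $k_\Omega$ is the residue field of $\Omega$.

The ghost components of a Witt vector with entries in $\mathfrak m_\Omega$ tend to $0$. Hence the ghost map induces an additive map
$$\Phi\colon\mathrm W(k_\Omega)\to\ell^\infty(\mathbb N,\Omega)/c_0(\mathbb N,\Omega).$$
Its image is bounded, so it is $\Zp$-linear. By assumption $\sum_jc_j\Phi(w_j)=0$.

Let $b_1,\dots,b_n$ be a $\Zp$-basis of $\mathrm W(k_\Omega)\cap\sum_j\Qp w_j$. This submodule is saturated, so the images $\bar b_l\in k_\Omega$ are linearly independent over $\mathbb F_p$. We claim that the $\Phi(b_l)$ are linearly independent over $\Omega$. A relation $\sum_ld_l\Phi(b_l)=0$ with $\max|d_l|=1$ would give $\sum_l\bar d_l\bar b_l^{p^k}=0$ for all large $k$. This is impossible, since the Moore determinant $\det(\bar b_l^{p^{k+m}})_{1\le l,m\le n}$ is non-zero.

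Now write $w_j=\sum_lm_{jl}b_l$ with $m_{jl}\in\Zp$. We get $\sum_jc_jm_{jl}=0$ for each $l$, so all $m_{jl}$ vanish. Thus $w_j=0$, and in particular $u_j'(0)=a_{j,1}\in\mathfrak m_\Omega$.
\end{proof}

\subsection{The derivation $T\frac{d}{dT}$}
For a continuous function $\psi\colon\Zp\to\Zp$ define a $C$-linear operator $\psi_k$ on $L$ by
$$\psi_k\Big(\sum_{0\le j<p^k}a_jT^j\Big)=\sum_{0\le j<p^k}\psi(j)a_jT^j\qquad(a_j\in L_k).$$
By Lemma \ref{lem:setup} (i) we have $\|\psi_k\|\le1$ and $\|\psi_{k+1}-\psi_k\|\le\sup_{j\equiv j'\bmod p^k}|\psi(j)-\psi(j')|$. So the $\psi_k$ converge, and $\psi\mapsto\lim_k\psi_k$ is a homomorphism of $\Zp$-algebras. Let $\partial_k$ and $\partial=\lim\partial_k$ be the operators attached to $\psi=\operatorname{id}$. Then $\|\partial-\partial_k\|\le p^{-k}$, and $\partial_k$ satisfies the Leibniz rule on $\cO_L/p^k$. Hence $\partial$ is a $C$-linear derivation with $\partial T=T$. Taking for $\psi$ the binomial polynomials we see that $\|\binom\partial n\|\le1$ for all $n$.

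It follows that
$$\sigma=\exp(\log(1+s)\partial)=\sum_{n\ge0}s^n\binom\partial n\colon L\to L[[s]]$$
is a homomorphism of $C$-algebras, and that
$$\ell(x)=\partial x/x\in\cO_L,\qquad u_x=\sigma(x)/x\in1+s\cO_L[[s]]$$
define group homomorphisms on $L^\times$. Both extend by continuity to $\widehat{L^\times}$, where we use the $(p,s)$-adic topology on the second target. From $(1+s)\frac{d}{ds}\sigma(x)=\sigma(\partial x)$ we obtain
\begin{equation}\label{eq:taylor}
(1+s)u_\eta'/u_\eta=\sigma(\ell(\eta))\quad\text{for }\eta\in\widehat{L^\times},\qquad u_\kappa=1+s.
\end{equation}

\begin{lem}\label{lem:link}
Let $c_j\in C$ and $\eta_j\in\Hom_{cts}(G_L,\Zp)$ be finitely many elements with $\sum_jc_j\eta_j=0$ in $H^1_{cts}(G_L,\Omega_0)$. Then $\sum_jc_j\ell(\eta_j)=0$.
\end{lem}
\begin{proof}
We may assume $|c_j|\le1$. Fix $k\ge1$ and put $\mathcal H=H^1_{cts}(G_L,\Omega_0)$ and $\mathcal H_k=H^1_{cts}(G_{L_k},\Omega_0)$. The extension $L/L_k$ is finite Galois, and restriction identifies $\mathcal H_k$ with the invariants in the semilinear representation $\mathcal H$ of its Galois group. Hence $\mathcal H=\bigoplus_{0\le m<p^k}T^m\mathcal H_k$. Let $\Lambda_k\subset\mathcal H_k$ be the $\cO_{L_k}$-module of classes of cocycles with values in $\cO_{\Omega_0}$, and let $\Lambda=\bigoplus_mT^m\Lambda_k$. This is an $\cO_L$-module.

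We first show that
\begin{equation}\label{eq:congruence}
\eta\equiv\ell(\eta)\kappa\mod\Lambda\qquad\text{for all }\eta\in\Hom_{cts}(G_L,\Zp).
\end{equation}
We have $p^k\eta=\sum_mT^m\operatorname{cor}(T^{-m}\eta)\in\Lambda$, and in particular $p^k\kappa\in\Lambda$. So it suffices to treat $\eta=\kappa_x$ with $x\in L^\times$. The Teichm\"uller element $[x^\flat]$ lifts $x$ and satisfies $g[x^\flat]\equiv(1+\kappa_x(g)t)[x^\flat]\bmod t^2$. Thus $x\mapsto x\kappa_x$ is the boundary map $L\to\mathcal H$ of the sequence
$$0\to\Omega_0t\to\Bdr^+(\Omega_0)/t^2\to\Omega_0\to0,$$
and is therefore additive. Writing $x=\sum_ma_mT^m$ with $a_m\in L_k$ and omitting the vanishing terms, we get
$$\kappa_x=\sum_m\frac{a_mT^m}{x}(\kappa_{a_m}+m\kappa)\equiv\frac{\partial_kx}{x}\kappa\equiv\ell(x)\kappa\mod\Lambda,$$
because $|a_m|\le|x|$ and $\kappa_{a_m}\in\Lambda_k$. This proves \eqref{eq:congruence}.

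Next let $S=T^{p^k}$. We claim that $b\in L_k$ and $b\kappa_S\in\Lambda_k$ imply $|b|\le p^2$. Since $1$ and $T^{p^{k-1}}$ are orthonormal over $L_k$, the residue class of $S$ is not a $p$-th power in the residue field of $L_k$. Hence $\kappa_S\colon G_{L_k}\to\Zp$ is surjective, and the $S^{m/p^n}$ with $0\le m<p^n$ form an orthonormal basis of $L_k(S^{1/p^n})$ for every $n$. By assumption there is $z\in\Omega_0$ with $|b\kappa_S(g)-(gz-z)|\le1$ for all $g\in G_{L_k}$. Ax's theorem, applied to $\ker\kappa_S$, gives $n$ and $z'\in L_k(S^{1/p^n})$ with $|z-z'|\le p^2$. Then $|b\kappa_S(g)-(gz'-z')|\le p^2$. The coefficient of $1$ in $gz'-z'$ is zero, so $|b\kappa_S(g)|\le p^2$ for all $g$. The claim follows.

Finally write $\sum_jc_j\ell(\eta_j)=\sum_mb_mT^m$ with $b_m\in L_k$. By \eqref{eq:congruence} its product with $\kappa=p^{-k}\kappa_S$ lies in $\Lambda$. Hence $|b_m|\le p^{2-k}$ for all $m$, so $|\sum_jc_j\ell(\eta_j)|\le p^{2-k}$. As $k$ is arbitrary, we are done.
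\end{proof}

\subsection{Injectivity on constants}
\begin{prop}\label{prop:injective}
Let $\WW\in\BC$, $y\in\WW(C)$ and $z\in\WW(\Omega)$. If $gz-z=\kappa(g)y$ for all $g\in\Delta$, then $y=0$.
\end{prop}
\begin{proof}
Suppose $y\ne0$. By Lemma \ref{lem:cogenerate} we may assume $\WW=\Ga/V$. Lift $y$ to $c_0\in C\smallsetminus V$ and $z$ to $\tilde z\in\Omega$. The elements $g\tilde z-\tilde z-\kappa(g)c_0$ form a bounded subset of $V$. So there is a basis $c_1,\dots,c_r$ of $V$ such that $g\tilde z-\tilde z\in\bigoplus_{j=0}^r\Zp c_j$ for all $g\in\Delta$. By Lemma \ref{lem:setup} we have $\tilde z\in\Omega_0$, and the same inclusion holds for all $g\in G_L$. Hence
$$g\tilde z-\tilde z=\sum_{j=0}^rc_j\eta_j(g)$$
with $\eta_j\in\Hom_{cts}(G_L,\Zp)$, and $\eta_0=\kappa$ by density. Lemma \ref{lem:link} gives $\sum_jc_j\ell(\eta_j)=0$. Applying $\sigma$ and using \eqref{eq:taylor} we find $\sum_jc_ju_{\eta_j}'/u_{\eta_j}=0$ with $u_{\eta_0}=1+s$. This contradicts Lemma \ref{lem:log}.
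\end{proof}

\section{Main results}

The group $\Delta$ acts on $\Omega$ by $C$-automorphisms. Hence it acts on $W^\cU=\WW(\Omega)$ for every $\WW\in\BC$, whether or not $\WW$ carries an action of $G$. We call a continuous linear map $f\colon W_1\to W_2$ \emph{compatible} if $f^\cU$ commutes with $\Delta$. Analytic maps are compatible, and so are sums and composites of compatible maps. If $q$ is an epimorphism and $j$ a monomorphism in $\BC$, then $f$ is compatible as soon as $jfq$ is. We will show that compatible maps are analytic, starting from the following identity.

\begin{lem}\label{lem:cauchy}
Let $c\in C$ and let $v_c\in\UU(\Omega)$ satisfy $\theta(v_c)=cT$. Define $\delta_c\colon\Delta\to\Qp$ by $gv_c-v_c=\delta_c(g)t$. There is $z_c\in\Omega$ with
$$gz_c-z_c=\delta_c(g)T^{-1}-\kappa(g)c\qquad\text{for all }g\in\Delta.$$
\end{lem}
\begin{proof}
Let $\tilde c\in\Bdr^+(C)$ be a lift of $c$. Both $\tilde c$ and $t$ are fixed by $\Delta$. The element $v_c-\tilde c[T^\flat]$ lies in $t\Bdr^+(\Omega)$, and $g-1$ sends it to $(\delta_c(g)-\kappa(g)cT)t$ modulo $t^2$. We take $z_c=T^{-1}\theta\big((v_c-\tilde c[T^\flat])/t\big)$.
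\end{proof}

\begin{prop}\label{prop:negative}
If $\WW$ is negative, then every compatible map $f\colon C^d\to W$ is analytic.
\end{prop}
\begin{proof}
We may assume $d=1$. Write $\WW=\HH(\cE[1])$ and put $\WW'=\HH(\cE(-1)[1])$ and $\PP=\cE_\infty\otimes_C\Ga$, where $\cE_\infty=i^*\cE$. We trivialise $i^*\cO(1)$ so that evaluation of sections at $\infty$ is $\theta$. Consider the sequences
$$0\to\cE(-1)\xrightarrow{t}\cE\to i_*\cE_\infty\to0,\qquad0\to\cE\xrightarrow{t}\cE(1)\to i_*\cE_\infty\to0.$$
The first gives an exact sequence $0\to\PP\to\WW'\xrightarrow{t}\WW\to0$, and the second gives a boundary morphism $\pi\colon\PP\to\WW$. Over $X_\Omega$, multiplication by a section $v\in\UU(\Omega)$ of $\cO(1)$ maps the first sequence to the second. So the $\Delta$-equivariant product $\UU(\Omega)\times\WW'(\Omega)\to\WW(\Omega)$ satisfies
$$v\cdot\phi=\pi(\theta(v)\phi)\qquad\text{for }\phi\in\PP(\Omega).$$

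Let $F=f^\cU$. The element $w=F(T^{-1})$ is fixed by $\Delta$. Choose $\alpha\in\WW'(\Omega)$ with $t\cdot\alpha=w$, so that $\omega(g):=g\alpha-\alpha$ lies in $\PP(\Omega)$. For $c\in C$ we have, in the notation of Lemma \ref{lem:cauchy},
\begin{align*}
(g-1)F(z_c)&=\delta_c(g)w-\kappa(g)f(c),\\
(g-1)(v_c\cdot\alpha)&=\delta_c(g)w+\pi(cT\omega(g)).
\end{align*}
Subtracting gives
\begin{equation}\label{eq:cauchy}
\kappa(g)f(c)+\pi(cT\omega(g))=(g-1)\big(v_c\cdot\alpha-F(z_c)\big).
\end{equation}
Note that $T\omega(g)$ does not depend on $c$.

Let $e_c\colon\PP\to\WW$ be the morphism $\phi\mapsto\pi(c\phi)$. For a finite set $\Sigma\subset C$ let $\WW_\Sigma$ be the cokernel of $(e_c)_{c\in\Sigma}\colon\PP\to\WW^\Sigma$, and let $y\in\WW_\Sigma(C)$ be the image of $(f(c))_{c\in\Sigma}$. By \eqref{eq:cauchy} the map $g\mapsto\kappa(g)y$ is a coboundary in $\WW_\Sigma(\Omega)$. Proposition \ref{prop:injective} shows that $y=0$. In other words, there is $\phi_\Sigma\in\PP(C)$ with $f(c)=e_c(\phi_\Sigma)$ for all $c\in\Sigma$.

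Choose $\Sigma_0$ as in Lemma \ref{lem:finite} for the family $(e_c)_{c\in C}$. For any $c\in C$ the difference $\phi_{\Sigma_0\cup\{c\}}-\phi_{\Sigma_0}$ is killed by the $e_{c'}$ with $c'\in\Sigma_0$, and hence by $e_c$. Therefore $f(c)=\pi(c\phi_{\Sigma_0})$ for all $c$, and $f$ is analytic.
\end{proof}

\begin{lem}\label{lem:functional}
For every $\WW\in\BC$, a compatible map $f\colon W\to\Qp$ is analytic.
\end{lem}
\begin{proof}
We may assume that $\WW=\EE$ is as in \eqref{eq:effective}. Let $\rho\colon V\to\Qp$ be the restriction of $f$. Take $x\in C^d$, put $c=(\rho\otimes1)\beta(x)\in C$, and lift $Tx$ to $e=(u,Tx)\in\EE(\Omega)$. For $g\in\Delta$ we have $ge-e\in V$, and $\rho(ge-e)=(g-1)f^\cU(e)=0$ because $\Delta$ acts trivially on $\Qp$. Thus $(\rho\otimes1)(u)\in\UU(\Omega)$ is a $\Delta$-invariant lift of $cT$. By Lemma \ref{lem:cauchy} the cocycle $c\kappa$ is a coboundary, so $c=0$ by Proposition \ref{prop:injective}.

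Hence $(\rho\otimes1)\beta=0$, and $f'(u,x)=(\rho\otimes1)(u)/t$ defines a morphism $\EE\to\Qp$ extending $\rho$. The difference $f-f'$ factors through a compatible map $C^d\to\Qp$. Its composite with an embedding $\Qp\to\Ga/\Qp$ is analytic by Proposition \ref{prop:negative}. So $f-f'$ is analytic, and so is $f$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $K$ is not perfectoid. Let $\WW_1,\WW_2\in\BC(G)$ and let $f\colon W_1\to W_2$ be continuous and $\Qp$-linear. Then $f$ is analytic if and only if $\|{}^gf-f\|\to0$ as $g\to1$.
\end{thm}
\begin{proof}
One implication is Proposition \ref{prop:easy}. Suppose conversely that $\|{}^gf-f\|\to0$. Then $f^\cU$ commutes with the termwise action of $\Delta$, so $f$ is compatible by Lemma \ref{lem:points}. From here on we forget the action of $G$ and only use compatibility.

We may assume that $\WW_1$ is an extension of $\Ga^d$ by a finite dimensional space $V_1$. By Theorem \ref{thm:BC} (iv), some quotient of $\WW_2$ by a finite dimensional subspace $V_2$ has the form $\Ga^{d'}/V'$. Enlarging $V_2$, we can arrange that $f(V_1)\subset V_2$ and that $V'$ spans $C^{d'}$, so that $\WW_2/V_2$ is negative. The induced map $C^d\to W_2/V_2$ is compatible, hence analytic by Proposition \ref{prop:negative}. We can therefore form the fibre product
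$$\WW=\WW_1\times_{\WW_2/V_2}\WW_2$$
in $\BC$, with projections $q_1$ and $q_2$. The map $q_2-fq_1$ is compatible and takes values in $V_2$, so it is analytic by Lemma \ref{lem:functional}. Thus $fq_1$ is analytic. Since $q_1$ is an epimorphism, $f$ is analytic.
\end{proof}

\begin{cor}\label{cor:ff}
Suppose that $K$ is not perfectoid. The functor $\WW\mapsto\WW(C)$ from $\BC(G)$ to Banach representations is fully faithful. In particular, every continuous $G$-equivariant $\Qp$-linear map between $\Bdr^+$-representations of finite length is $\Bdr^+$-linear.
\end{cor}
\begin{proof}
An equivariant map has constant orbit. For the second assertion note that $\Bdr^+$-modules of finite length are the coherent sheaves supported at $\infty$, and apply Theorem \ref{thm:BC} (i).
\end{proof}

We now turn to almost $C$-representations. Call a subspace $V$ of a Banach representation $Y$ \emph{good} if it is finite dimensional and $G$-stable and $Y/V\cong\WW(C)$ for some $\WW\in\BC(G)$. Let $\mathcal A(G)$ be the full subcategory of Banach representations which have a good subspace. It contains $\BC(G)$ and the category $\mathcal C(G)$ of almost $C$-representations.

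\begin{thm}\label{thm:abelian}
Suppose that $K$ is not perfectoid.
\begin{enumerate}[(i)]
\item Every morphism in $\mathcal A(G)$ has closed image, and its kernel and cokernel lie in $\mathcal A(G)$. In particular $\mathcal A(G)$ is abelian.
\item The integers $\dim Y=\dim\WW$ and $\hgt Y=\hgt\WW+\dim_{\Qp}V$ depend only on $Y$ and are additive.
\item $\mathcal C(G)$ is stable under subobjects and quotients in $\mathcal A(G)$. In particular it is abelian.
\end{enumerate}
\end{thm}
\begin{proof}
By Corollary \ref{cor:ff} the space $\WW$ is determined by $Y/V$. A finite dimensional $G$-stable subspace containing a good one is good and gives the same values of $\dim Y$ and $\hgt Y$. As any two good subspaces lie in a third, these integers are well defined.

Let $f\colon Y\to Z$ be a morphism. Choose good subspaces $V_Y$ and $V_Z$ with $f(V_Y)\subset V_Z$, and let $f_0\colon V_Y\to V_Z$ and $\bar f\colon Y/V_Y\to Z/V_Z$ be the induced maps. The map $\bar f$ is analytic, so $f(Y)+V_Z$ is closed. The subspace $f(Y)$ has finite codimension in it, and is therefore closed by the Open Mapping Theorem. The Snake Lemma gives an exact sequence of Banach representations
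$$0\to\ker f_0\to\ker f\to\ker\bar f\xrightarrow{\gamma}\coker f_0\to\coker f\to\coker\bar f\to0.$$
The source and target of $\gamma$ come from $\BC(G)$, so $\gamma$ is analytic. Hence $\ker f/\ker f_0\cong\ker\gamma$ comes from $\BC(G)$, and so does $\coker\bar f$. This proves (i). For $\nu\in\{\dim,\hgt\}$ the same sequence and additivity on $\BC$ give
$$\nu(\ker f)-\nu(\coker f)=\nu(Y)-\nu(Z),$$
which proves (ii).

For (iii) call a surjection with finite dimensional kernel an \emph{isogeny}. The source of an isogeny lies in $\mathcal C(G)$ if and only if its target does. Let $Y\subset Z$ be a subobject in $\mathcal A(G)$, where $Z/V\cong C^d/V'$. Replace $Z$ by $C^d$, and $Y$ by the preimage in $C^d$ of its image in $Z/V$. This changes $Y$ and $Z/Y$ only by isogenies, so we may assume $Z=C^d$.

Choose a maximal set $J$ of coordinates with $\dim(Y\cap C^J)=0$. By maximality and additivity, the image of each coordinate line in $C^d/(Y+C^J)$ has dimension $0$, that is, it is finite dimensional over $\Qp$. It is then zero, by Corollary \ref{cor:ff} and $\Hom(\Ga,\Qp)=0$. Thus $Y+C^J=C^d$, and both $Y\to C^d/C^J$ and $C^J\to C^d/Y$ are isogenies.
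\end{proof}

We end with two results which delimit the theory.

\begin{prop}\label{prop:perfectoid}
Suppose that $K$ is perfectoid and that $\overline K$ is a countable union of finite extensions of $K$, as is the case if $K\subset\mathbb C_p$. Then every continuous $\Qp$-linear map $f_0\colon K\to K$ extends to a continuous $G$-equivariant $\Qp$-linear map $C\to C$. In particular Corollary \ref{cor:ff} fails for $K$.
\end{prop}
\begin{proof}
Write $\overline K$ as an increasing union of finite Galois extensions $K_n$ with $K_0=K$. By Lemma \ref{lem:classical} (ii) there are $x_n\in p^{-1}\mathfrak m_{K_n}$ with $x_0=1$ and $\operatorname{Tr}_{K_{n+1}/K_n}(x_{n+1})=x_n$. Then $\mu(gG_{K_n})=g(x_n)$ defines a bounded $C$-valued measure on $G$ of mass $1$ with $\mu(gA)=g\mu(A)$. Closed subspaces of $\Qp$-Banach spaces are complemented, so we can extend $f_0$ to a continuous linear endomorphism of $C$. The map
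$$x\mapsto\int_Ggf_0(g^{-1}x)\,d\mu(g)$$
is bounded and equivariant, and it agrees with $f_0$ on $K$. It is not $C$-linear if $f_0$ is not $K$-linear.
\end{proof}

\begin{prop}\label{prop:exotic}
Suppose that $K$ is discretely valued with algebraically closed residue field. There is an almost $C$-representation which does not come from $\BC(G)$.
\end{prop}
\begin{proof}
The group $G$ has cohomological dimension $\le1$, so $H^2_{cts}(G,-)$ vanishes on profinite modules (cf.\ \cite[I.5.9 and II.3.3]{Se}). Equip $N=\Hom_{\Zp}(\cO_C,\Zp)$ with the topology of pointwise convergence. Evaluation at $1$ is a surjection $N\to\Zp$ of profinite $G$-modules. Hence $\log\chi_{cyc}$ lifts to a continuous cocycle $\lambda\colon G\to N$. The formula
$$g(a,x)=(a+\lambda_g(gx),gx)$$
makes $Y=\Qp\oplus C$ a Banach representation which is an extension of $C$ by $\Qp$. So $Y\in\mathcal C(G)$. The extension is not split, because its restriction to $\Qp\subset C$ has class $\log\chi_{cyc}$.

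If $Y$ came from $\BC(G)$, this would be an extension in $\BC(G)$ by Corollary \ref{cor:ff}. Its class would lie in $\Ext^1(\Ga,\Qp)^G=C(-1)^G$, which is zero by \cite{Ta67}. The splitting in $\BC$ is unique since $\Hom(\Ga,\Qp)=0$, so it would be equivariant. This is a contradiction.
\end{proof}

\begin{rem}
For $K/\Qp$ finite Fontaine also proves that every $\Bdr^+$-representation of finite length lies in $\mathcal C(G)$, and that the $\Ext$-groups of $\mathcal C(G)$ are finite dimensional. The second statement cannot extend to $[K:\Qp]=\infty$, since $\operatorname{End}_G(C)\supset K$. We have not determined the fields $K$ for which the first one holds. Even in Fontaine's case the $\Ext^1$-groups of $\mathcal C(G)$ differ from those of Banach representations (cf.\ \cite[Appendix A]{CGLN}).
\end{rem}

\begin{thebibliography}{CGLN}

\bibitem[ALB]{ALB} J.~Ansch\"utz and A.-C.~Le Bras, \emph{A Fourier transform for Banach--Colmez spaces}, arXiv:2111.11116.

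\bibitem[Ax70]{Ax70} J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem[Ax71]{Ax71} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem[Co02]{Co02} P.~Colmez, \emph{Espaces de Banach de dimension finie}, J. Inst. Math. Jussieu \textbf{1} (2002), 331--439.

\bibitem[CGLN]{CGLN} P.~Colmez, S.~Gilles, Z.~Li and W.~Nizio\l, \emph{$C_{\mathrm{st}}$-conjecture for compactly supported pro-\'etale cohomology}, arXiv:2611.11589.

\bibitem[CN]{CN} P.~Colmez and W.~Nizio\l, \emph{On the cohomology of $p$-adic analytic spaces, II: The $C_{\mathrm{st}}$-conjecture}, arXiv:2108.12785.

\bibitem[FF18]{FF18} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[Fo03]{Fo03} J.-M.~Fontaine, \emph{Presque $C_p$-repr\'esentations}, Doc. Math., Extra Volume: Kazuya Kato's Fiftieth Birthday (2003), 285--385.

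\bibitem[Fo20]{Fo20} J.-M.~Fontaine, \emph{Almost $\mathbb C_p$ Galois representations and vector bundles}, Tunisian J. Math. \textbf{2} (2020), 667--732.

\bibitem[Fou09]{Fou09} L.~Fourquaux, \emph{Applications $\mathbb Q_p$-lin\'eaires, continues et Galois-\'equivariantes de $\mathbb C_p$ dans lui-m\^eme}, J. Number Theory \textbf{129} (2009).

\bibitem[Gl]{Gl} I.~Gleason, \emph{Specialization maps for Scholze's category of diamonds}, arXiv:2012.05483.

\bibitem[He]{He} T.~He, \emph{The $p$-adic Galois cohomology of valuation fields}, arXiv:2502.14858.

\bibitem[JK]{JK} F.~Jahnke and K.~Kartas, \emph{Beyond the Fontaine--Wintenberger theorem}, arXiv:2304.05881.

\bibitem[KL15]{KL15} K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque \textbf{371} (2015).

\bibitem[LB18]{LB18} A.-C.~Le Bras, \emph{Espaces de Banach--Colmez et faisceaux coh\'erents sur la courbe de Fargues--Fontaine}, Duke Math. J. \textbf{167} (2018), 3455--3532.

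\bibitem[Se]{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Ta67]{Ta67} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\end{thebibliography}
\end{document}
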